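\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{\bf The fundamental solution of the sublinear fractional $p$-Laplacian
evolution equation.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fractional $p$-Laplacian evolution equation in $\ren$ for $0<s<1$
and $2N/(N+s)<p<2$. V\'azquez proved that it has a unique self-similar
fundamental solution of each mass, found the decay of its profile, and showed
that it attracts all integrable solutions with that mass.

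We give a short proof of these results that takes for granted only the
existence theory of convex gradient flows. Existence, uniqueness and attraction
all follow from one quantitative form of the $L^1$ contraction. The decay rates
follow from one differential inequality. No barriers, compactness arguments,
fixed point theorems or regularity theory are used. The proof also gives
uniqueness among all nonnegative fundamental solutions, and the sharp
logarithmic decay at the critical exponent $p_1$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction. The problem}

This paper returns to the theory of finite-mass solutions developed by
V\'azquez in \cite{V21}, with the aim of proving its main results by elementary
means. We first fix the setting. Let $N\ge1$, $0<s<1$, $1<p<2$ and
$\Phi(z)=|z|^{p-2}z$. The Gagliardo energy
\[
\cJ(u)=\frac1{2p}\int_{\ren}\int_{\ren}
\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy
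\]
is normalized so that its gradient in $L^2(\ren)$ is the fractional
$p$-Laplacian
\[
\mathcal L_{s,p}u(x)=P.V.\int_{\ren}\frac{\Phi(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
\]
The equation under study is
\begin{equation}\label{eq}
\partial_tu+\mathcal L_{s,p}u=0,\qquad x\in\ren,\ t>0 .
\end{equation}
It generates a semigroup $S_t$ of contractions in $L^1(\ren)$, see
Section~\ref{sec.basic}. As in \cite{V21}, solutions are semigroup solutions:
curves $u:(0,\infty)\to L^1(\ren)$ with $u(t+\tau)=S_tu(\tau)$ for all
$t,\tau>0$. We will see that they are bounded strong solutions for positive
times.

Throughout the paper we assume that
\[
p_c:=\frac{2N}{N+s}<p<2,
\]
and we use the positive exponents
\[
\beta=\frac1{sp-N(2-p)},\qquad \alpha=N\beta,\qquad \gamma=\frac{sp}{2-p}.
\]
Note the relation $1+\alpha(2-p)=sp\beta$. A solution is a {\sl fundamental
solution of mass $M$} if $\int u(t)\,dx=M$ for $t>0$ and
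\begin{equation}\label{trace}
\lim_{t\to0}\int u(x,t)\psi(x)\,dx=M\psi(0)\qquad
\mbox{for all }\psi\in C_c^\infty(\ren).
\end{equation}
It is {\sl self-similar} if $u(x,t)=t^{-\alpha}u(xt^{-\beta},1)$. For
self-similar solutions the condition on the integral is equivalent to
\eqref{trace}.

\subsection{Outline of the paper and main results}

{\bf Fundamental solutions.} The main result is Theorem 1.1 of \cite{V21}, with
a stronger uniqueness statement.

\begin{theorem}\label{thm.fs}
Let $p_c<p<2$ and $M>0$. Equation \eqref{eq} has exactly one self-similar
fundamental solution of mass $M$. It is given by
\begin{equation}\label{UM}
U_M(x,t)=M^{sp\beta}\,t^{-\alpha}F\big(M^{(2-p)\beta}|x|\,t^{-\beta}\big),
\end{equation}
where the profile $F$ depends only on $N,s,p$. This profile is continuous,
positive and strictly decreasing on $[0,\infty)$, and it tends to zero at the
rate stated in Theorem \ref{thm.tail}. Moreover, every nonnegative fundamental
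solution of mass $M$ coincides with $U_M$.
\end{theorem}

\noindent{\bf Profile decay rates.} The quantity
\begin{equation}\label{sigma}
\sigma=N(2-p)-sp(p-1)
\end{equation}
decreases with $p$, is positive at $p=p_c$ and is negative at $p=2$. Let
$p_1\in(p_c,2)$ be its zero.

\begin{theorem}\label{thm.tail}
As $r\to\infty$,
\[
\begin{array}{ll}
F(r)\sim C_0\,r^{-sp/(2-p)} &\mbox{if }\ p_c<p<p_1,\\[4pt]
F(r)\approx r^{-(N+sp)}(\log r)^{1/(2-p)}\quad &\mbox{if }\ p=p_1,\\[4pt]
F(r)\approx r^{-(N+sp)} &\mbox{if }\ p_1<p<2,
\end{array}
\]
where $C_0=C_0(N,s,p)>0$.
\end{theorem}

\noindent{\bf Asymptotics.} We put $U_0=0$ and $U_{-M}=-U_M$.

\begin{theorem}\label{thm.ab}
Let $u(t)=S_tu_0$, where $u_0\in L^1(\ren)$ may change sign and has integral
$M\in\mathbb R$. Then
\[
\lim_{t\to\infty}t^{\alpha(1-1/q)}\|u(t)-U_M(t)\|_q=0
\qquad\mbox{for all }\ 1\le q\le\infty .
\]
\end{theorem}

The three theorems are due to V\'azquez \cite[Theorems 1.1--1.3]{V21}, apart
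from two points that are left open in Sections 17 and 12.3 of that paper. These
are uniqueness without the assumption of self-similarity, and the lower bound
with the logarithmic factor at $p=p_1$.

\medskip

\noindent{\bf The earlier proof and the present one.} The only previous proof
known to us is that of \cite{V21}, which builds on the study of $p>2$ in
\cite{V20}. It constructs upper barriers separately for $p<p_1$, $p=p_1$ and
$p>p_1$, and uses them to prove mass conservation. Schauder's theorem then
gives a periodic orbit of the rescaled flow, which is shown to be stationary.
Positivity and the lower tail bounds need further comparison arguments. The
smoothing effect and the H\"older regularity are imported from \cite{BS} and
\cite{IMS}.

We keep one idea of \cite{V20,V21}: the $L^1$ distance between two solutions
decreases strictly unless they are ordered. Our observation is that for $p<2$
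this decrease can be estimated from below, because $\Phi'$ has a positive lower
bound on bounded sets. Two solutions of equal mass that live mostly in a ball
of radius comparable to $t^\beta$ approach each other at the relative rate
$c/t$ (Section~\ref{sec.diss}). The divergence of $\int dt/t$ at $t=0$ gives
existence and uniqueness (Section~\ref{sec.fs}). Its divergence at $t=\infty$
gives the asymptotic behaviour (Section~\ref{sec.ab}).

The argument needs a bound for the height of a solution
(Section~\ref{sec.basic}) and a bound for the flux of mass out of a ball
(Section~\ref{sec.mass}). The latter, applied to $F$, also gives the three
decay rates at once (Section~\ref{sec.tail}). The exponent $p_1$ plays no role
until that last step.

\medskip

\noindent{\bf Related work.} Several ingredients are adapted from known
arguments, although we prove all that we use. Combining confinement with a
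local lower bound to improve an $L^1$ contraction is the idea behind the
theorems of Doeblin and Harris on Markov processes. See \cite{HM}, and
\cite{La,CT} for linear nonlocal diffusion. Lemma \ref{lem.sup} is a level-set
version of the estimate at a maximum point of C\'ordoba and C\'ordoba
\cite{CC}; see also \cite[Lemma 6.1]{DPV}, and \cite{CH} for a general theory
of smoothing effects. The reflection principle, which is also used in
\cite{V21}, is proved here by polarization \cite{Ba,BrS}. Cut-off estimates for
the mass in fast diffusion go back to Herrero and Pierre \cite{HP}. For
equation \eqref{eq} they were obtained in \cite{V22} when $sp<1$, and local
integral Harnack inequalities appear in \cite{CCI}. We need such an estimate
only for radially nonincreasing functions, where it is elementary for all
values of $sp$.

\medskip

\noindent{\sc Notations.} We write $Df=f(x)-f(y)$,
$d\mu=|x-y|^{-N-sp}dx\,dy$ and $z_\pm=\max\{\pm z,0\}$. The ball $B_R$ is
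centred at the origin. The class of nonnegative, integrable, radial and
radially nonincreasing functions is denoted by $\cR$, and $f(r)$ is the value
of a radial function at $|x|=r$. The positive constants $c,C$ may change from
line to line and depend only on $N,s,p$, unless a subscript shows a further
dependence. We write $a\approx b$ if $ca\le b\le Ca$, and $a\sim b$ if
$a/b\to1$.

\section{Basic theory}\label{sec.basic}

\subsection{The semigroup. Scaling}

The functional $\cJ$ is convex and lower semicontinuous on $L^2(\ren)$. Its
domain $W=\{f\in L^2:\cJ(f)<\infty\}$ is a dense subspace, and its derivative
at $f\in W$ in the direction $\psi\in W$ is
\[
\cE(f,\psi)=\frac12\iint\Phi(Df)\,D\psi\,d\mu .
\]
We quote the following facts on convex gradient flows from
\cite[Chapters III and IV]{Br}. For every $f\in L^2$ there is a unique
$u\in C([0,\infty);L^2)$ with $u(0)=f$ that is locally Lipschitz from
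$(0,\infty)$ to $L^2$, lies in $W$ for $t>0$, and satisfies, for almost every
$t$,
\begin{equation}\label{weak}
\int u_t\,\psi\,dx=-\cE(u(t),\psi)\qquad\mbox{for all }\psi\in W .
\end{equation}
This is the strong solution, and we write $u(t)=S_tf$. Moreover,
$S_tf=\lim_{n\to\infty}(P_{t/n})^nf$ in $L^2$, where $P_\tau f$ is the unique
minimizer of
\begin{equation}\label{prox}
g\mapsto\tau\cJ(g)+\tfrac12\|g-f\|_2^2 .
\end{equation}

By uniqueness, $S_t$ commutes with translations and with the change of sign,
and it obeys the scaling rule
\begin{equation}\label{scal}
S_t\big[Af(\lambda\,\cdot)\big](x)=A\,\big(S_{A^{p-2}\lambda^{sp}t}f\big)(\lambda x),
\qquad A,\lambda>0 .
\end{equation}

\subsection{Difference estimates}

The next lemma is the usual proof of the $L^1$ contraction, cf.\
\cite{MRT} and \cite[Section 7]{V21}, carried out at a level that may depend on
time.

\begin{lemma}\label{lem.kato}
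Let $f,g\in L^1\cap L^2$, $u=S_tf$, $v=S_tg$ and $w=u-v$. Then
\begin{equation}\label{contr}
\int(S_tf-S_tg)_+\,dx\le\int(f-g)_+\,dx .
\end{equation}
Let $k(t)$ be either zero or a positive $C^1$ function of $t>0$, and put
\[
E_t=\{x:w(x,t)>k(t)\},\qquad
I(t)=\iint_{E_t\times E_t^c}\big(\Phi(Du)-\Phi(Dv)\big)\,d\mu .
\]
The integrand of $I(t)$ is positive, and for $0<t_1<t_2$
\begin{equation}\label{kato}
\Big[\int(w-k)_+\,dx\Big]_{t_1}^{t_2}
\le-\int_{t_1}^{t_2}\big(I(t)+k'(t)|E_t|\big)\,dt ,
\end{equation}
where the last term is absent if $k=0$.
\end{lemma}

\begin{proof}
Define $j_n$ by $j_n(0)=0$ and $j_n'(z)=\min\{nz_+,1\}$. The function
$\psi_n=j_n'(w-k)$ belongs to $W$, being a Lipschitz function of $w$ that
vanishes at $w=0$. By \eqref{weak}, for almost every $t$,
\[
\frac d{dt}\int j_n(w-k)\,dx
=-\frac12\iint\big(\Phi(Du)-\Phi(Dv)\big)D\psi_n\,d\mu-k'\int\psi_n\,dx .
\]
Since $\Phi$ and $j_n'$ are nondecreasing and $Du-Dv=Dw$, the integrand of the
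double integral is nonnegative. As $n\to\infty$ we have $j_n(z)\uparrow z_+$
and $\psi_n\uparrow\one_{E_t}$.

Taking $k=0$, integrating over $(0,t)$ and letting $n\to\infty$ we get
\eqref{contr}. In particular $|E_t|\le\|f-g\|_1/k(t)$ when $k>0$. Now integrate
over $(t_1,t_2)$, and use Fatou's lemma in the double integral and dominated
convergence in the other terms. This gives \eqref{kato}, because
$E_t\times E_t^c$ and $E_t^c\times E_t$ contribute equally.
\end{proof}

By \eqref{contr}, $S_t$ extends by density to an order-preserving semigroup of
contractions in $L^1(\ren)$ with $S_t0=0$. Formulas \eqref{scal} and
\eqref{contr} remain valid for it.

\subsection{Boundedness and continuity}

\begin{lemma}\label{lem.sup}
In the situation of Lemma \ref{lem.kato}, let $m=\|f-g\|_1>0$. Let $q=1$ or
$q=p-1$, and assume that for some $\kappa>0$ and all $t>0$
\[
\Phi(Du)-\Phi(Dv)\ge\kappa\,(Dw)^q\qquad\mbox{wherever }Dw>0 .
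\]
Then $\|w(t)\|_\infty\le C\big(m^{sp/N}/(\kappa t)\big)^{1/\nu}$, where
$\nu=q-1+sp/N$.
\end{lemma}

\begin{proof}
We have $\nu>0$ because $p>p_c$. For $k>0$ the set $\{w(t)>k/2\}$ has measure
at most $2m/k$. Choose $r$ with $|B_r|=4m/k$. If $w(x,t)>k$, then on at least
half of the ball $\{y:|y-x|<r\}$ we have $w(y,t)\le k/2$, and so $Dw\ge k/2$.
Therefore
\[
I(t)\ge\kappa\,(k/2)^q\,\frac{|B_r|}{2\,r^{N+sp}}\,|E_t|
=b\,k^{1+\nu}|E_t|,\qquad b=c\,\kappa\,m^{-sp/N}.
\]
Take $k(t)=(\nu bt)^{-1/\nu}$, which solves $k'=-bk^{1+\nu}$. By \eqref{kato},
$\int(w-k)_+dx$ is nonincreasing in time. It is bounded by
$\|w(t)\|_2^2/k(t)$, which tends to zero as $t\to0$. Hence $w\le k$. The
hypothesis is symmetric in $u$ and $v$, as one sees by exchanging $x$ and $y$,
so $-w\le k$ as well.
\end{proof}

\begin{theorem}\label{thm.smooth}
Let $\|f\|_1,\|g\|_1\le\Lambda$, $u=S_tf$, $v=S_tg$ and $w=u-v$. At every time
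$t>0$ we have
\begin{equation}\label{coerc}
\Phi(Du)-\Phi(Dv)\ge c_\Lambda\,t^{sp\beta-1}\,Dw\qquad\mbox{wherever }Dw>0,
\end{equation}
and
\begin{equation}\label{smooth}
\|S_tf-S_tg\|_\infty\le C_\Lambda\,t^{-\alpha}\,\|f-g\|_1 .
\end{equation}
In particular, $S_tf$ is bounded and uniformly continuous in $x$.
\end{theorem}

\begin{proof}
By density we may assume that $f,g\in L^1\cap L^2$. Compare $u$ and $v$ with
the zero solution by means of Lemma \ref{lem.sup}, with $q=p-1$, $\kappa=1$ and
$\nu=1/\alpha$. We get $|u|,|v|\le A:=C_\Lambda t^{-\alpha}$. On $[-2A,2A]$ we
have $\Phi'\ge(p-1)(2A)^{p-2}$, and \eqref{coerc} follows since
$\alpha(2-p)=sp\beta-1$.

This exponent is positive. Hence the lemma applies to $u$ and $v$ restarted at
time $t/2$, with $q=1$, $\nu=sp/N$ and $\kappa=c_\Lambda(t/2)^{sp\beta-1}$. It
gives $\|w(t)\|_\infty\le C(\kappa t)^{-N/sp}\|w(t/2)\|_1$, which implies
\eqref{smooth}. Finally, take $g=f(\cdot+z)$ in \eqref{smooth} and let $z\to0$
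to obtain uniform continuity.
\end{proof}

Thus every $L^1$ solution lies in $L^1\cap L^2$ for $t>0$. It is then a strong
solution, and \eqref{weak} and \eqref{kato} hold for it at positive times.

\subsection{Comparison via reflections}

Let $H$ be an open half-space and let $x'$ be the mirror image of $x$ in
$\partial H$. We say that $f$ {\sl leans towards} $H$ if $f(x)\ge f(x')$ for
almost every $x\in H$.

\begin{lemma}\label{lem.refl}
If $f\in L^1$ leans towards $H$, so does $S_tf$.
\end{lemma}

\begin{proof}
The property is preserved by truncation and by limits in $L^1$ or $L^2$. So it
suffices to prove it for $g=P_\tau f$ with $f\in L^2$. For $x\in H$ put
$g^H(x)=\max\{g(x),g(x')\}$ and $g^H(x')=\min\{g(x),g(x')\}$. By convexity,
\begin{equation}\label{two}
|a-b|^q+|a'-b'|^q\le|a-b'|^q+|a'-b|^q\qquad
\mbox{if }a\ge a',\ b\ge b',\ q\ge1 .
\end{equation}
With $q=2$ this gives $\|g^H-f\|_2\le\|g-f\|_2$. Next,
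\[
2p\,\cJ(g)=\iint_{H\times H}
\Big(\frac{A_1}{|x-y|^{N+sp}}+\frac{A_2}{|x-y'|^{N+sp}}\Big)dx\,dy,
\]
where
\[
\begin{aligned}
A_1&=|g(x)-g(y)|^p+|g(x')-g(y')|^p,\\
A_2&=|g(x)-g(y')|^p+|g(x')-g(y)|^p .
\end{aligned}
\]
Replacing $g$ by $g^H$ leaves $A_1+A_2$ unchanged and, by \eqref{two}, does not
increase $A_1$. Since $|x-y|\le|x-y'|$, we get $\cJ(g^H)\le\cJ(g)$. The
minimizer of \eqref{prox} is unique, so $g=g^H$.
\end{proof}

Functions in $\cR$ lean towards every $H$ that contains the origin. Conversely,
a continuous nonnegative $f\in L^1$ with this property belongs to $\cR$.
Indeed, if $|x|<|z|$, reflection in the bisector of $x$ and $z$ gives
$f(x)\ge f(z)$, and the case $|x|=|z|$ follows by continuity. By Lemma
\ref{lem.refl} and Theorem \ref{thm.smooth} we conclude that
\[
S_t\cR\subset\cR .
\]

\section{Mass conservation}\label{sec.mass}

Let $\varphi_R(x)=\min\{1,(2-|x|/R)_+\}$, a cut-off function that belongs to
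$W$. By \eqref{weak}, $\cE(u,\varphi_R)$ measures the flux of mass at distance
$R$ from the origin.

\begin{lemma}\label{lem.flux}
For every $f\in\cR$ and $R>0$,
\[
c\,R^{-sp}\int_{B_R}\big(f(x)^{p-1}-f(R)^{p-1}\big)\,dx
\le\cE(f,\varphi_R)\le C\,R^{-sp}\int_{B_R}f^{p-1}\,dx .
\]
\end{lemma}

\begin{proof}
By scaling we take $R=1$. By symmetry,
\[
\cE(f,\varphi_1)=\iint_{|x|<|y|}(f(x)-f(y))^{p-1}
(\varphi_1(x)-\varphi_1(y))\,d\mu .
\]
The integrand is nonnegative, and it vanishes unless $|x|<2$ and $|y|>1$. For
the lower bound keep only the region $|x|<1$, $|y|>2$. There
$D\varphi_1=1$ and $(f(x)-f(y))^{p-1}\ge f(x)^{p-1}-f(1)^{p-1}$.

For the upper bound write $y=x+z$. The region $|z|\ge1/2$ contributes at most
$C\int_{B_2}f^{p-1}dx\le C\int_{B_1}f^{p-1}dx$. If $|z|<1/2$, then $x$ lies in
the annulus $\Omega=\{1/2<|x|<2\}$, and we have $D\varphi_1\le|z|$ and
$f(x)-f(y)\le f(|x|)-f(|x|+|z|)$. Moreover,
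\[
\int_\Omega\big(f(|x|)-f(|x|+|z|)\big)dx
\le C\int_{1/2}^2\big(f(r)-f(r+|z|)\big)dr\le C|z|\,f(1/2).
\]
By H\"older's inequality on $\Omega$, this region contributes at most
\[
Cf(1/2)^{p-1}\int_{|z|<1/2}|z|^{p-N-sp}\,dz .
\]
The last integral is finite because $s<1$, and
$f(1/2)^{p-1}\le C\int_{B_1}f^{p-1}dx$.
\end{proof}

\begin{theorem}\label{thm.mass}
For every $f\in L^1$ and $t>0$ we have $\int S_tf\,dx=\int f\,dx$. If $h\in\cR$
and $\|h\|_1\le\Lambda$, then for all $R,t>0$
\begin{equation}\label{tight}
\int_{|x|>2R}S_th\,dx\le\int_{|x|>R}h\,dx+C_\Lambda\,t\,R^{-1/\beta}.
\end{equation}
\end{theorem}

\begin{proof}
By truncation we may assume that $h$ is bounded. Let $u=S_th\in\cR$. H\"older's
inequality gives $\int_{B_R}u^{p-1}dx\le\Lambda^{p-1}|B_R|^{2-p}$. Hence, by
\eqref{weak} and Lemma \ref{lem.flux},
\[
\int u(t)\varphi_R\,dx\ge\int h\varphi_R\,dx-C_\Lambda\,t\,R^{-1/\beta}.
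\]
Subtracting this from $\int u(t)\,dx\le\int h\,dx$ we get \eqref{tight}.
Letting $R\to\infty$ instead, we see that the mass of $h$ is conserved.

If $f$ is bounded and compactly supported, choose a bounded $h\in\cR$ with
$f\le h$. By \eqref{contr}, $\int(S_th-S_tf)\,dx\le\int(h-f)\,dx$, that is,
$\int S_tf\,dx\ge\int f\,dx$. The same inequality for $-f$ gives equality.
General data follow by density.
\end{proof}

\section{A quantitative $L^1$ dissipation estimate}\label{sec.diss}

We come to the central estimate. It says that a solution keeps little memory of
concentrated initial data beyond their integral, however large their height
may be.

\begin{proposition}\label{prop.main}
Let $f,g\in L^1$ have the same integral, and let $|f|,|g|\le h$ with $h\in\cR$
and $\|h\|_1\le\Lambda$. Then for all $t_0>0$ and $t\ge e\,t_0$,
\begin{equation}\label{main}
\|S_tf-S_tg\|_1\le4\int_{|x|>t_0^\beta}h\,dx
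+C_\Lambda\Big(\log\frac t{t_0}\Big)^{-\theta},
\qquad\theta=\frac1{1+sp\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w(\tau)=S_\tau f-S_\tau g$. By mass conservation, $w_+(\tau)$ and
$w_-(\tau)$ have the same integral $d(\tau)=\frac12\|w(\tau)\|_1$. The function
$d$ is nonincreasing and bounded by $\Lambda$.

Fix $\rho\ge1$. For $\tau\ge t_0$ let $B$ be the centred ball of radius
$2\rho\tau^\beta$. Since $|w(\tau)|\le2S_\tau h$, estimate \eqref{tight} with
$R=\rho\tau^\beta$ gives
\[
\int_Bw_\pm(\tau)\,dx\ge d(\tau)-\eta,\qquad\mbox{where }\
\eta=2\int_{|x|>t_0^\beta}h\,dx+C_\Lambda\rho^{-1/\beta}.
\]
We use Lemma \ref{lem.kato} with $k=0$, so that $E=\{w(\tau)>0\}$ and
$Dw=w_+(x)+w_-(y)$ on $E\times E^c$. We keep in $I(\tau)$ only the points
$x,y\in B$, for which $|x-y|\le4\rho\tau^\beta$. By \eqref{coerc},
\begin{align*}
I(\tau)&\ge\frac{c_\Lambda\,\tau^{sp\beta-1}}{(4\rho\tau^\beta)^{N+sp}}
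\Big(|B\setminus E|\int_Bw_+\,dx+|B\cap E|\int_Bw_-\,dy\Big)\\
&\ge\frac{c_\Lambda\,\tau^{sp\beta-1}\,|B|}{(4\rho\tau^\beta)^{N+sp}}\,
\big(d(\tau)-\eta\big)
=\frac{c'_\Lambda}{\rho^{sp}\,\tau}\,\big(d(\tau)-\eta\big).
\end{align*}
Integrate over $(t_0,t)$, and use \eqref{kato} and $d(\tau)\ge d(t)$. With
$\ell=\log(t/t_0)\ge1$ we get
$c'_\Lambda\rho^{-sp}\ell\,(d(t)-\eta)\le d(t_0)\le\Lambda$. Therefore
\[
\|w(t)\|_1=2d(t)\le2\eta+C_\Lambda\,\rho^{sp}/\ell .
\]
The choice $\rho=\ell^{\beta\theta}$ gives \eqref{main}.
\end{proof}

\section{The fundamental solution}\label{sec.fs}

In this section we prove Theorem \ref{thm.fs}, except for two points.
Self-similar solutions that change sign are ruled out in Section \ref{sec.ab},
and the decay rates are found in Section \ref{sec.tail}.

\subsection{Existence and self-similarity}

Let $M>0$ and $f_\ve=M\one_{B_\ve}/|B_\ve|$. Fix $t>0$ and $0<t_0\le t/e$. If
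$\ve,\ve'\le t_0^\beta$, Proposition \ref{prop.main} with $h=f_\ve+f_{\ve'}$
gives
\[
\|S_tf_\ve-S_tf_{\ve'}\|_1\le C_M\big(\log(t/t_0)\big)^{-\theta}.
\]
Since $t_0$ can be taken arbitrarily small, the limit
\[
U_M(t):=\lim_{\ve\to0}S_tf_\ve
\]
exists in $L^1$ for every $t>0$. It belongs to $\cR$, has mass $M$, is
nondecreasing in $M$, and satisfies $U_M(t+\tau)=S_tU_M(\tau)$, since all these
properties pass to $L^1$ limits. As
$\lambda^Nf_\ve(\lambda\,\cdot)=f_{\ve/\lambda}$, the scaling rule \eqref{scal}
gives in the limit
\[
U_M(x,t)=\lambda^NU_M(\lambda x,\lambda^{1/\beta}t),\qquad
U_M(x,t)=M\,U_1(x,M^{p-2}t).
\]
The choice $\lambda=t^{-\beta}$ shows that $U_M$ is self-similar, so it
satisfies \eqref{trace}. Formula \eqref{UM} follows with $F(|x|)=U_1(x,1)$.

\subsection{Uniqueness of nonnegative fundamental solutions}

Let $V\ge0$ be a fundamental solution of mass $M$. By the definition,
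\begin{equation}\label{conc}
\lim_{\tau\to0}\int_{|x|>a}V(x,\tau)\,dx=0\qquad\mbox{for every }a>0 .
\end{equation}
Let $H$ be an open half-space containing the origin. The function
$V(\tau)\one_H$ leans towards $H$. By contraction and \eqref{conc},
$S_{t-\tau}(V(\tau)\one_H)\to V(t)$ in $L^1$ as $\tau\to0$. By Lemma
\ref{lem.refl}, $V(t)$ leans towards every such $H$. Since $V(t)$ is
continuous, it belongs to $\cR$.

We may therefore apply \eqref{main} at time $t-\tau$ to $f=V(\tau)$,
$g=U_M(\tau)$ and $h=f+g$. Letting $\tau\to0$ and using \eqref{conc} for both
solutions, we get
\[
\|V(t)-U_M(t)\|_1\le C_M\big(\log(t/t_0)\big)^{-\theta}
\qquad\mbox{for all }0<t_0<t/e .
\]
Now let $t_0\to0$ to conclude that $V=U_M$.

\subsection{Properties of the profile}

\noindent$\bullet$ {\sl Continuity and positivity.} We know that $F$ is
nonincreasing. It is bounded and continuous by Theorem \ref{thm.smooth}. By
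\eqref{UM}, for $|x|=1$ we have $U_M(x,1)=r^\gamma F(r)$ with
$r=M^{(2-p)\beta}$. Since $U_M$ is nondecreasing in $M$,
\begin{equation}\label{mono}
r\mapsto r^\gamma F(r)\quad\mbox{is nondecreasing on }(0,\infty).
\end{equation}
This is a form of the B\'enilan--Crandall estimate \cite{BC}, and it is also
observed in \cite[Section 10]{V21}. As $F$ is positive near $r=0$, it is
positive everywhere.

\medskip

\noindent$\bullet$ {\sl The profile equation.} Let $\psi$ be Lipschitz with
compact support. We differentiate
$\int U_1(t)\psi\,dx=\int F(|y|)\psi(t^\beta y)\,dy$ at a time where
\eqref{weak} holds, and find
$\cE(U_1(t),\psi)=-(\beta/t)\int U_1(t)\,x\cdot\nabla\psi\,dx$. Replacing $\psi$
by $\psi(t^{-\beta}\cdot)$ and changing variables, we obtain
\begin{equation}\label{prof}
\cE(F,\psi)=-\beta\int F\;x\cdot\nabla\psi\,dx .
\end{equation}

\noindent$\bullet$ {\sl Strict monotonicity.} Suppose that $F$ equals a
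constant $b$ on an open annulus $\Omega$ centred at the origin. The function
\[
L(x)=\int\Phi(b-F(y))\,|x-y|^{-N-sp}\,dy
\]
is then well defined and continuous on $\Omega$. For $\psi$ supported in
$\Omega$, \eqref{prof} reads $\int L\psi\,dx=\alpha b\int\psi\,dx$, so $L$ is
constant on $\Omega$. Take $x,x'\in\Omega$ with $|x|<|x'|$, and let $H$ be the
half-space of points closer to $x$ than to $x'$. It contains the origin, and
the difference $L(x')-L(x)=0$ equals
\[
\int_H\big[\Phi(b-F(y'))-\Phi(b-F(y))\big]
\big[|x-y|^{-N-sp}-|x'-y|^{-N-sp}\big]dy .
\]
The first bracket is nonnegative and the second is positive. Hence $F$ is
symmetric about $\partial H$. It is also symmetric about the parallel
hyperplane through the origin, so it is periodic in one direction. This is
impossible for a positive integrable function.

\section{Asymptotic behaviour}\label{sec.ab}

\begin{proof}[Proof of Theorem \ref{thm.ab}]
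The formula $U_M(t)=\lim S_tf_\ve$ holds for every real $M$, because $S_t$
commutes with the change of sign. Suppose first that $u_0$ is bounded and
supported in $B_a$. Apply \eqref{main} with
\[
f=u_0,\qquad g=f_\ve,\qquad h=\|u_0\|_\infty\one_{B_a}+|f_\ve|,\qquad
t_0=a^{1/\beta},
\]
and let $\ve\to0$. Since $\|h\|_1$ does not depend on $\ve$, we get
\begin{equation}\label{rate}
\|u(t)-U_M(t)\|_1=O\big((\log t)^{-\theta}\big)\qquad\mbox{as }t\to\infty .
\end{equation}
A general $u_0\in L^1$ is an $L^1$ limit of such data with the same integral,
so the case $q=1$ follows by contraction. By \eqref{smooth} with
$\Lambda=\|u_0\|_1$,
\[
t^\alpha\|u(t)-U_M(t)\|_\infty\le C_\Lambda\|u(t/2)-U_M(t/2)\|_1\to0 .
\]
The remaining values of $q$ follow by interpolation.
\end{proof}

\noindent{\bf Uniqueness of self-similar solutions of any sign.} Let $V$ be a
self-similar fundamental solution of mass $M$. By self-similarity and Theorem
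\ref{thm.ab} with $u_0=V(1)$,
\[
\|V(1+1/t)-U_M(1)\|_1=\|V(t+1)-U_M(t)\|_1\to0\qquad\mbox{as }t\to\infty .
\]
Dilations are continuous in $L^1$, so the left-hand side tends to
$\|V(1)-U_M(1)\|_1$. Hence $V=U_M$.

\section{Tail behaviour of the profile}\label{sec.tail}

\begin{proof}[Proof of Theorem \ref{thm.tail}]
Put $G(R)=\int_{B_R}F^{p-1}dx$, a positive $C^1$ function of $R>0$. By
\eqref{mono} we have $2^{-\gamma}F(R)\le F(r)\le F(R)$ for $R\le r\le2R$. Hence
\eqref{prof} with $\psi=\varphi_R$ gives
\[
\cE(F,\varphi_R)=\frac\beta R\int_{R<|x|<2R}|x|\,F\,dx\approx R^NF(R).
\]
Lemma \ref{lem.flux} now says that
\[
cF(R)\le R^{-N-sp}G(R)\le CF(R)+CR^{-sp}F(R)^{p-1}.
\]
For $R\ge1$, \eqref{mono} gives $F(R)^{2-p}\ge F(1)^{2-p}R^{-sp}$, so the last
term is at most $CF(R)$. Therefore
\begin{equation}\label{FG}
F(R)\approx R^{-(N+sp)}\,G(R)\qquad\mbox{for }R\ge1 .
\end{equation}
We insert this into $G'(R)=N|B_1|R^{N-1}F(R)^{p-1}$. With $\sigma$ as in
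\eqref{sigma} we get $(G^{2-p})'\approx R^{\sigma-1}$, and so
\[
F(R)\approx R^{-(N+sp)}\Big(1+\int_1^Rr^{\sigma-1}\,dr\Big)^{1/(2-p)}
\qquad\mbox{for }R\ge1 .
\]
If $p>p_1$, then $\sigma<0$ and the integral is bounded. If $p=p_1$, it equals
$\log R$. If $p<p_1$, it grows like $R^\sigma$, and
$F(R)\approx R^{-\gamma}$ because $N+sp-\sigma/(2-p)=\gamma$. In this last case
$R^\gamma F(R)$ is bounded, and it is nondecreasing by \eqref{mono}. It
therefore converges to a constant $C_0(N,s,p)>0$.
\end{proof}

This also completes the proof of Theorem \ref{thm.fs}.

\section{Comments and extensions}

\noindent$\bullet$ Since $F$ decreases and satisfies \eqref{mono}, it is
locally Lipschitz for $r>0$, with $-\gamma F\le rF'\le0$. Hence
$|\partial_tU_M|\le CU_M/t$, so that $U_M$ is a strong solution in every $L^q$
for positive times, as stated in \cite[Section 8]{V21}.

\medskip

\noindent$\bullet$ The rate \eqref{rate} for bounded and compactly supported
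data is a by-product of the method. We do not expect it to be sharp.

\medskip

\noindent$\bullet$ The method depends on $p<2$ through \eqref{coerc}, since
$\Phi'(0)=0$ when $p>2$. It does not cover the range studied in \cite{V20}.

\medskip

\noindent$\bullet$ Paper \cite{V21} also treats very singular solutions, global
Harnack inequalities and the range $1<p\le p_c$. We have not needed those
results and have not revisited them.

{\small
\begin{thebibliography}{99}

\bibitem{Ba} A. Baernstein II, {\sl A unified approach to symmetrization}, in:
Partial Differential Equations of Elliptic Type, Sympos. Math. 35, Cambridge
Univ. Press, 1994, 47--91.

\bibitem{BC} Ph. B\'enilan, M. G. Crandall, {\sl Regularizing effects of
homogeneous evolution equations}, in: Contributions to Analysis and Geometry,
Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BS} M. Bonforte, A. Salort, {\sl The Cauchy problem for the fractional
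$p$-Laplacian evolution equation}, as cited in \cite{V21}.

\bibitem{Br} H. Brezis, {\sl Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BrS} F. Brock, A. Yu. Solynin, {\sl An approach to symmetrization via
polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{CT} J. A. Ca\~nizo, N. Tassi, {\sl A uniform-in-time nonlocal
approximation of the standard Fokker--Planck equation}, arXiv:2407.03870.

\bibitem{CCI} F. M. Cassanello, S. Ciani, A. Iannizzotto, {\sl Integral Harnack
estimates and the rate of extinction of singular fractional diffusion},
arXiv:2602.07647.

\bibitem{CC} A. C\'ordoba, D. C\'ordoba, {\sl A maximum principle applied to
quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004), 511--528.

\bibitem{CH} T. Coulhon, D. Hauer, {\sl Regularisation effects of nonlinear
semigroups}, arXiv:1604.08737.

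\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, {\sl Hitchhiker's guide
to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{HM} M. Hairer, J. C. Mattingly, {\sl Yet another look at Harris'
ergodic theorem for Markov chains}, in: Progr. Probab. 63, Birkh\"auser, 2011,
109--117.

\bibitem{HP} M. A. Herrero, M. Pierre, {\sl The Cauchy problem for
$u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, {\sl Global H\"older
regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32 (2016),
1353--1392.

\bibitem{La} L. Lafleche, {\sl Fractional Fokker--Planck equation with general
confinement force}, arXiv:1803.02672.

\bibitem{MRT} J. M. Maz\'on, J. D. Rossi, J. Toledo, {\sl Fractional
$p$-Laplacian evolution equations}, J. Math. Pures Appl. 105 (2016), 810--844.

\bibitem{V20} J. L. V\'azquez, {\sl The evolution fractional $p$-Laplacian
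equation in $\ren$. Fundamental solution and asymptotic behaviour}, Nonlinear
Anal. 199 (2020), 112034; arXiv:2004.05799.

\bibitem{V21} J. L. V\'azquez, {\sl The fractional $p$-Laplacian evolution
equation in $\ren$ in the sublinear case}, Calc. Var. Partial Differential
Equations 60 (2021), no. 140. Section numbers refer to arXiv:2011.01521.

\bibitem{V22} J. L. V\'azquez, {\sl Growing solutions of the fractional
$p$-Laplacian equation in the fast diffusion range}, Nonlinear Anal. 214
(2022), 112575; arXiv:2103.00552.

\end{thebibliography}
}

\noindent{\bf Keywords:} Fractional $p$-Laplacian, fast diffusion, fundamental
solution, $L^1$ contraction, large-time behaviour.

\medskip

\noindent{\bf 2020 Mathematics Subject Classification.} 35K55, 35R11, 35A08,
35B40, 35C06.

\end{document}
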